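# QUANTUM MECHANICAL BREAKING OF LOCAL GL(4) INVARIANCE BEYOND PERTURBATION THEORY

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study self-interacting scalar fields in the $GL(4)$-invariant formulation of gravity, quantized with a finite cutoff that breaks this invariance. For a class of convex potentials of arbitrary strength, we prove that the exact effective average action induced for the vierbein is convex along the broken directions of local $GL(4)$. Among all vierbeins, constant or not, it has only one stationary point up to local rotations: a constant multiple of the unit matrix. This is the absolute minimum at every infrared scale, and its stiffness is bounded below uniformly in the wavelength and in the volume.

## 1. Introduction

A theory of a metric $\tilde g$ acquires a local $GL(4)$ invariance if one writes

$$\tilde g_{\mu\nu}=\theta^\rho{}_\mu\,\theta^\sigma{}_\nu\,g_{\rho\sigma}\tag{1.1}$$

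and transforms $g$ and $\theta$ so that $\tilde g$ is unchanged. A cutoff built from $g$ breaks this invariance and generates an action for $\theta$. For $\theta=\rho\mathbf 1$, Floreanini and Percacci found a Coleman–Weinberg potential for the dilaton $\rho$ [1]. In [2] they let $\theta$ be any constant matrix and computed the one-loop potential due to a free scalar. Its minimum is a multiple of the identity, as had been postulated in [3]. They left open the effect of other fields and the renormalization group flow of the minimum.

The closest later work is that of Manrique, Reuter and Saueressig [4]. They obtained the flow equation for the potential of two constant metrics induced by free scalars, and evaluated it for proportional metrics and to first order in their difference. The conformal factor was reconsidered at one loop in [5, 6], and [6] stresses that a $GL(4)$-preserving cutoff yields only a cosmological term. In the two-metric theories of [7], the stability of proportional metrics rests on positivity conditions imposed on the potential.

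These results do not tell us whether the isotropic vacuum survives matter interactions, or whether an inhomogeneous vierbein has lower action. We settle both questions for the scalar theories defined in Section 2, with no loop expansion, derivative expansion or truncation.

Let $g_{\mu\nu}=\delta_{\mu\nu}$, let $\theta_\mu(x)>0$ be the singular values of $\theta(x)$, and set

$$\rho=(\theta_1\theta_2\theta_3\theta_4)^{1/4},\qquad \mathcal E=\sum_{\mu<\nu}\big(u_{\mu\nu}\coth u_{\mu\nu}-1\big),\qquad u_{\mu\nu}=\ln\frac{\theta_\mu}{\theta_\nu}.\tag{1.2}$$

The anisotropy $\mathcal E$ is nonnegative and vanishes only when all the $\theta_\mu$ coincide. Let $\Gamma_k$ be the exact effective average action at the infrared scale $k$, including a bare cosmological term $\lambda_0\rho^4$ with $\lambda_0>0$. We prove two statements.

First, $\Gamma_k(e^{sX}\theta)$ is convex in $s$ for every vierbein $\theta(x)$ and every bounded symmetric matrix field $X(x)$.

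Second, there are constants $\rho_k>0$ and $\kappa>0$ such that every vierbein satisfies

$$\Gamma_k(\theta)-\Gamma_k(\rho_k\mathbf 1)\ \ge\ \int d^4x\,\Big[\lambda_0\rho_k^4\big(e^{4\sigma}-1-4\sigma\big)+\kappa\,\mathcal E\Big],\qquad \sigma=\ln\frac{\rho(x)}{\rho_k}.\tag{1.3}$$

Both constants stay away from zero as the volume grows. It follows that $\tilde g=\rho_k^2\,g$ is the absolute minimum and the only stationary point.

The proof uses the logarithmic Brunn–Minkowski inequality, conjectured in [8] and proved in the recent preprint [9] (see also [10]). For vierbeins of constant determinant, the lower bound needs only the older Gaussian (B)-theorem [11, 12]. We work in Euclidean signature and, as in [2], treat $\theta$ as a background field.

## 2. The contribution of interacting scalar fields

Spacetime is a torus of side $L$ and volume $\mathcal V=L^4$. There are $N$ real scalars,

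$$\phi=\sum_q\phi_q\,e_q,\qquad e_q=\mathcal V^{-1/2}e^{iqx},\qquad q\in\frac{2\pi}{L}\mathbb Z^4,\quad |q|\le\Lambda .$$

We assume $L\Lambda\ge9$ and write $\hat q=q/|q|$. The number of momenta per unit volume, $n$, tends to $\Lambda^4/32\pi^2$ for large $L$. By a vierbein we mean a measurable matrix field that is bounded and has a bounded inverse. The matrix $A=\rho^2\tilde g^{-1}$ has unit determinant, and the minimally coupled action is

$$S_k(\phi,\theta)=\int d^4x\,\Big[\tfrac12\rho^2A^{\mu\nu}\partial_\mu\phi\cdot\partial_\nu\phi+\rho^4U(\phi)\Big]+\frac12\sum_qR_k(q^2)|\phi_q|^2 .\tag{2.1}$$

Here $R_k\ge0$ is any continuous infrared regulator [13], with $R_0=0$. The potential is

$$U(\phi)=\tfrac12c\,\phi^2+\sum_jU_j(\phi),\qquad c>0,\tag{2.2}$$

where the $U_j$ are finitely many convex homogeneous polynomials of even degree at least four. For example, any polynomial in $\phi^2$ with positive coefficients and no constant term is allowed. We define

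$$\Gamma_k(\theta)=F_k(\theta)+\int d^4x\,\big(\lambda_0\rho^4-2Nn\ln\rho\big),\qquad F_k=-\ln\int d\phi\;e^{-S_k},\tag{2.3}$$

with $d\phi$ the Lebesgue measure on the modes. Since $S_k$ is even, this is the effective average action at vanishing average scalar field.

The logarithm in (2.3) is the measure factor $(\det\theta)^{1/2}$ chosen in [2], evaluated with $\delta(0)=n$. For one free scalar, constant $\theta$ and $k=0$, (2.3) reduces to the cutoff potential (2.8) of [2] plus $\lambda_0\rho^4$, up to a constant. This cosmological term has the form of the counterterm for the logarithmic divergence of [2]. We keep $\Lambda$ finite and add no nonpolynomial counterterms.

We begin with convexity. Let $h_C$ be the support function of a convex set $C$. The inequality of [9, Theorem 1.1] states that, for origin-symmetric convex bodies $C,C'\subset\mathbb R^D$ and $0\le\alpha\le1$,

$$\mathrm{vol}\big\{y:\ y\cdot a\le h_C(a)^{1-\alpha}h_{C'}(a)^\alpha\ \text{ for all }a\big\}\ \ge\ (\mathrm{vol}\,C)^{1-\alpha}(\mathrm{vol}\,C')^\alpha .\tag{2.4}$$

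We need the following consequence. Let $W_1,\dots,W_m\ge0$ be even convex functions on $\mathbb R^D$, homogeneous of degrees $p_i$, whose only common zero is the origin. Then

$$F(t_1,\dots,t_m)=-\ln\int d^Dy\,\exp\Big(-\sum_ie^{t_i}W_i(y)\Big)\quad\text{is convex.}\tag{2.5}$$

A version for even powers of linear forms appears in [9]. The passage to (2.5) uses a mixture argument like that of [14].

Put $C_i=\{W_i\le1\}$ and $C(r)=\bigcap_ie^{r_i/p_i}C_i$, so that $h_{C(r)}\le e^{r_i/p_i}h_{C_i}$ for each $i$. The set on the left of (2.4), formed from $C(r)$ and $C(r')$, is therefore contained in $C((1-\alpha)r+\alpha r')$. Hence $\mathrm{vol}\,C(r)$ is log-concave in $r$. With $\gamma(r)=\exp(r-e^r)$ one has

$$\exp(-e^tW)=\int_{e^r\ge W}dr\,\gamma(r+t),\qquad\text{so}\qquad e^{-F(t)}=\int d^mr\ \mathrm{vol}\,C(r)\prod_i\gamma(r_i+t_i).$$

The last integrand is log-concave in $(r,t)$. Marginals of log-concave functions are log-concave by Prékopa's theorem [15], which proves (2.5).

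Now let $X(x)$ have eigenvalues $x_a$ and orthonormal eigenvectors $f_a$. Apart from the regulator, $S_k(\phi,e^{sX}\theta)$ equals

$$\int d^4x\,\rho^4\Big[\frac12\sum_ae^{s(\mathrm{tr}X-2x_a)}\big(f_a\cdot\theta^{-1T}\partial\phi\big)^2+e^{s\,\mathrm{tr}X}U(\phi)\Big].\tag{2.6}$$

If the exponents take finitely many values, we collect the terms with equal exponent and equal degree. The action then has the form (2.5), with each $t_i$ linear in $s$. General bounded exponents are uniform limits of such exponents, and convexity passes to the limit by dominated convergence. The other terms in (2.3) are convex or linear in $s$. This proves the first statement of the Introduction.

When only a quadratic form varies, we can use instead the (B)-theorem in its functional form [11, 12]. After a rescaling of variables, it says that for every even log-concave function $f$,

$$-\ln\int d^Dy\,f(y)\exp\Big(-\frac12\sum_ie^{t_i}y_i^2\Big)\quad\text{is convex in }t .\tag{2.7}$$

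We also need some facts about the isotropic background $\theta=\rho\mathbf 1$ with $\rho$ constant. Brackets will denote expectation values there. Define

$$z_q=\rho^2q^2\langle|\phi_q|^2\rangle,\qquad T=\frac1{\mathcal V}\sum_qz_q .$$

By translation invariance the two-point function is diagonal in momentum. Reflections and permutations of the axes give

$$\frac1{\mathcal V}\sum_{q\ne0}z_q\,\hat q_\mu\hat q_\nu=\frac T4\,\delta_{\mu\nu}.\tag{2.8}$$

For each real mode $y$, integration by parts gives $\langle y\,\partial_yS_k\rangle=1$ and $\langle(\partial_yS_k)^2\rangle=\langle\partial_y^2S_k\rangle$. Summing the first identity over all modes and dropping the regulator term,

$$T+\rho^4\langle\phi\cdot\nabla U\rangle\le Nn .\tag{2.9}$$

Next sum both identities over the $2N$ real modes with momenta $\pm q$ and apply the Schwarz inequality, as in [16]. This gives

$$z_q\ \ge\ \underline z(q)=\frac{Nq^2}{q^2+R_k/\rho^2+M^2}\qquad\text{for any }M^2\ge\frac{\rho^2}{N}\langle\Delta U\rangle,\tag{2.10}$$

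where $\nabla$ and $\Delta$ act in field space.

The measure is a Gaussian, with covariance $(\rho^2q^2+c\rho^4)^{-1}$, times an even log-concave function. By the Brascamp–Lieb inequality [17, Theorem 5.1], the even moments of any linear function of $\phi$ are at most their Gaussian values. Hence $M^2$ can be chosen independently of $L$, and uniformly for $\rho$ in a compact subinterval of $(0,\infty)$.

Finally, the dilaton potential $V_k(\rho)=\Gamma_k(\rho\mathbf 1)/\mathcal V$ obeys

$$\rho V_k'=T+4\rho^4\langle U\rangle+4\lambda_0\rho^4-2Nn .\tag{2.11}$$

From $0\le4U\le\phi\cdot\nabla U+c\phi^2$, (2.9) and the Gaussian bound on $\langle\phi^2\rangle$, we get

$$4\lambda_0\rho^4-2Nn\ \le\ \rho V_k'\ \le\ 4\lambda_0\rho^4-\frac N{\mathcal V}\sum_q\frac{q^2}{q^2+c\rho^2}.\tag{2.12}$$

So $V_k'$ is negative for small $\rho$ and positive for large $\rho$. Its zeros lie in a compact subinterval of $(0,\infty)$ that does not depend on $k$ or $L$. We call $\rho_k$ a point where $V_k$ is minimal. Its uniqueness will follow from (1.3).

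## 3. Constant vierbeins

The mechanism is easiest to see in the setting of [2], where $\theta$ is constant. Write $V_k(\theta)=\Gamma_k(\theta)/\mathcal V$. We compare $\theta$ with the matrix $\rho\mathbf 1$ of the same $\rho$, through the kinetic terms

$$\frac12\sum_{q\neq0}\rho^2q^2\,(\hat q\cdot A\hat q)^s\,|\phi_q|^2,\qquad 0\le s\le1 .$$

Integrating over the zero mode leaves an even log-concave weight. By (2.7) the free energy is convex in $s$, so it lies above its tangent at $s=0$. In the other direction, Jensen's inequality gives $F_k(\theta)-F_k(\rho\mathbf 1)\le\langle S_k(\theta)-S_k(\rho\mathbf 1)\rangle$. Together,

$$\frac1{2\mathcal V}\sum_{q\ne0}z_q\ln(\hat q\cdot A\hat q)\ \le\ V_k(\theta)-V_k(\rho)\ \le\ \frac T2\Big(\frac{\mathrm{tr}A}4-1\Big).\tag{3.1}$$

Put $A=e^H$, with $\mathrm{tr}H=0$. By (2.8) we may subtract $\hat q\cdot H\hat q$ from each logarithm without changing the sum. Each difference is nonnegative by concavity of the logarithm, and vanishes only if $\hat q$ is an eigenvector of $A$. The coordinate axes and their pairwise sums all occur among the momenta, since $L\Lambda\ge9$. The lower bound is therefore strictly positive unless $A=\mathbf 1$. The minima of the exact potential are thus isotropic.

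Since the differences are nonnegative, we may also replace $z_q$ by $\underline z(q)$. Letting $L\to\infty$,

$$\liminf\big[V_k(\theta)-V_k(\rho)\big]\ \ge\ \tfrac12\,\underline T\;\ell(A),\tag{3.2}$$

where

$$\underline T=\int_{|q|<\Lambda}\frac{d^4q}{(2\pi)^4}\,\underline z(q),\qquad \ell(A)=\int\frac{d\Omega}{2\pi^2}\ln(\hat q\cdot A\hat q).$$

This becomes an equality for free fields at $k=0$ as $c\to0$. For small $H$, the lower bound (3.2) is $\underline T\,\mathrm{tr}H^2/24$ and the upper bound in (3.1) is $T\,\mathrm{tr}H^2/16$, with $T\le Nn$. When $M$ and the infrared scale are well below $\Lambda$, the exact shear stiffness is therefore fixed to within a factor close to $3/2$.

The bound leaves room for fermions. At $k=0$ and fixed $\rho$, a free Dirac field contributes $-2\int\ln(q\cdot Aq+m^2)\,d^4q/(2\pi)^4$. The function $\ln(1+m^2/q^2)$ decreases with $|q|$, so among ellipsoids of equal volume its integral is largest on the ball. The Dirac contribution to $V_k(\theta)-V_k(\rho)$ is thus at least $-2n\,\ell(A)$. In infinite volume, isotropy therefore survives the addition of $N_F$ free Dirac fields of any masses if $\underline T>4N_Fn$. For free massless fields this reads $N>4N_F$, which is also necessary.

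For comparison, the potential of [2] is obtained at one loop by discarding the divergent terms. It is proportional to

$$\int d\Omega\ \omega^{-2}\Big(\ln\frac{\omega_0}{\omega}-\frac12\Big),\qquad \omega=\sum_\mu\frac{\hat q_\mu^2}{\theta_\mu^2},$$

with $\omega_0$ a constant. It too has a single stationary point. Stationarity means $\int d\Omega\,\hat q_\mu^2\,\omega^{-3}\ln(\omega_0/\omega)=0$ for each $\mu$. Summing with weights $\theta_\mu^{-2}-\omega_0$ gives $\int d\Omega\,(\omega-\omega_0)\,\omega^{-3}\ln(\omega_0/\omega)=0$. The integrand is nonpositive, so $\omega\equiv\omega_0$.

## 4. Arbitrary vierbeins

When $\theta$ depends on $x$, the kinetic term mixes momenta and the logarithm in (3.1) becomes the logarithm of an operator. Fix a constant $\rho_0$ and take all expectation values in the background $\rho_0\mathbf 1$. Put

$$\sigma(x)=\ln\frac{\rho(x)}{\rho_0},\qquad B(x)=e^{2\sigma(x)}A(x),\qquad \psi_q=\rho_0|q|\,\phi_q .$$

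Define $Je_q=i\hat q\,e_q$ for $0<|q|\le\Lambda$. This is a real isometry from the nonzero modes into the square integrable vector fields. The operator $\Pi=JJ^\dagger$ projects onto gradients with momentum inside the cutoff. The kinetic term is $\frac12(\psi,Q\psi)$, with $Q=J^\dagger BJ>0$.

Consider the actions

$$S(s)=\tfrac12(\psi,Q^s\psi)+\rho_0^4\int d^4x\,e^{4s\sigma}U(\phi)+\frac12\sum_qR_k|\phi_q|^2 ,\tag{4.1}$$

which join $S_k(\rho_0\mathbf 1)$ at $s=0$ to $S_k(\theta)$ at $s=1$. In an eigenbasis of $Q$ they have the form treated in (2.5) and (2.6), so their free energy is convex in $s$. Comparing it with its tangent at $s=0$,

$$F_k(\theta)-F_k(\rho_0\mathbf 1)\ \ge\ \tfrac12\mathrm{Tr}(Z\ln Q)+4\rho_0^4\langle U\rangle\int d^4x\,\sigma ,\tag{4.2}$$

where $Z$ is diagonal in momentum space with entries $z_q$. By (2.8) and $\mathrm{tr}\ln B=8\sigma$,

$$\tfrac12\mathrm{Tr}\big(Z\,J^\dagger(\ln B)J\big)=T\int d^4x\,\sigma .\tag{4.3}$$

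The operator Jensen inequality [18] says that $\ln Q\ge J^\dagger(\ln B)J$. To obtain (1.3) we need a lower bound on the difference that is local in $x$. We use a dual variational principle of the kind familiar from the theory of composites [19].

For $\tau>0$ let $G=(B+\tau)^{-1}$, so that $0<G\le1/\tau$. The operator $G^{-1/2}J(Q+\tau)^{-1}J^\dagger G^{-1/2}$ is an orthogonal projector, and hence $J(Q+\tau)^{-1}J^\dagger\le G$. Given a vector $\chi$ in the space of nonzero modes, set

$$\eta=(1-\Pi)GJ\chi,\qquad \xi=J\chi-\tau\eta .$$

Then $J^\dagger\xi=\chi$, and

$$\begin{aligned}\big(\chi,(Q+\tau)^{-1}\chi\big)\le(\xi,G\xi)&=(J\chi,GJ\chi)-2\tau\|\eta\|^2+\tau^2(\eta,G\eta)\\&\le(J\chi,GJ\chi)-\tau\|\eta\|^2 .\end{aligned}$$

We insert this in $\ln b=\int_0^\infty d\tau\,[(1+\tau)^{-1}-(b+\tau)^{-1}]$ and take the trace with $Z$:

$$\mathrm{Tr}\,Z\big[\ln Q-J^\dagger(\ln B)J\big]\ \ge\ \int_0^\infty d\tau\,\tau\sum_{q\ne0}z_q\,\big\|(1-\Pi)\,G\,\hat q\,e_q\big\|^2 .\tag{4.4}$$

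Expand $G(x)=\sum_pG_p\,e^{ipx}$ and write $w=G_p\hat q$. The norm in (4.4) equals $\sum_p|P_{q+p}w|^2$. Here $P_{q'}$ projects orthogonally to $q'$ if $0<|q'|\le\Lambda$, and is the identity otherwise. We use the notation $|a\wedge w|^2=|a|^2|w|^2-|a\cdot w|^2$ and distinguish two cases.

If $|p|>2\Lambda$, then $P_{q+p}=1$, and

$$|P_{q+p}w|^2=|w|^2\ge\frac{|q\wedge w|^2}{9\Lambda^2}.$$

If $|p|\le2\Lambda$, then $|q+p|\le3\Lambda$, and $|P_{q+p}w|^2\ge|(q+p)\wedge w|^2/9\Lambda^2$. We now pair $q$ with $-q$, which leaves $z_q$ unchanged and reverses $w$. The parallelogram law gives

$$|(p+q)\wedge w|^2+|(p-q)\wedge w|^2\ \ge\ 2\,|q\wedge w|^2 .$$

After the sum over $q$, both cases give the same lower bound. By Parseval's identity,

$$\sum_{q\neq0}z_q\big\|(1-\Pi)G\hat q\,e_q\big\|^2\ \ge\ \frac1{9\Lambda^2\mathcal V}\sum_{q\ne0}z_q\,q^2\int d^4x\,|\hat q\wedge G(x)\hat q|^2 .\tag{4.5}$$

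The right-hand side is local. Let $f_\mu(x)$ be orthonormal eigenvectors of $B(x)$, with eigenvalues $b_\mu\propto\theta_\mu^{-2}$. Then

$$|\hat q\wedge G\hat q|^2=\sum_{\mu<\nu}(\hat q\cdot f_\mu)^2(\hat q\cdot f_\nu)^2\Big(\frac1{b_\mu+\tau}-\frac1{b_\nu+\tau}\Big)^2,$$

and the integral over $\tau$ is elementary:

$$\int_0^\infty d\tau\,\tau\Big(\frac1{b_\mu+\tau}-\frac1{b_\nu+\tau}\Big)^2=\frac{b_\mu+b_\nu}{b_\mu-b_\nu}\ln\frac{b_\mu}{b_\nu}-2=2\big(u_{\mu\nu}\coth u_{\mu\nu}-1\big).\tag{4.6}$$

The local scale $\sigma(x)$ has dropped out. Define

$$\kappa=\min_{f,f'}\ \frac1{9\Lambda^2\mathcal V}\sum_{q\ne0}z_q\,q^2(\hat q\cdot f)^2(\hat q\cdot f')^2 ,\tag{4.7}$$

where the minimum is over orthonormal pairs. A nonzero quadratic form cannot vanish on all the coordinate axes and their pairwise sums, so $\kappa>0$. The angular average of $(\hat q\cdot f)^2(\hat q\cdot f')^2$ is $1/24$, and (2.10) gives

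$$\liminf_{L\to\infty}\kappa\ \ge\ \frac1{216}\int_{|q|<\Lambda}\frac{d^4q}{(2\pi)^4}\,\frac{q^2}{\Lambda^2}\,\underline z(q)\ >\ 0 .\tag{4.8}$$

The numerical factor is not optimal.

We now combine (4.2)–(4.7), add the remaining terms of (2.3), and use (2.11). For every $\rho_0$ and every vierbein,

$$\Gamma_k(\theta)-\Gamma_k(\rho_0\mathbf 1)\ \ge\ \int d^4x\,\Big[\rho_0V_k'(\rho_0)\,\sigma+\lambda_0\rho_0^4\big(e^{4\sigma}-1-4\sigma\big)+\kappa\,\mathcal E\Big].\tag{4.9}$$

Choosing $\rho_0=\rho_k$ proves (1.3). By (2.12), $\rho_k$ stays in a fixed compact interval, so the bound is uniform in the volume.

To exclude other stationary points, write any vierbein in polar form as $\theta=e^X\rho_kO$, with $X(x)$ symmetric and $O(x)$ orthogonal. The function $\Gamma_k(e^{sX}\rho_kO)$ is convex in $s$. Unless $X=0$ almost everywhere, (1.3) makes it larger at $s=1$ than at $s=0$. Its slope at $s=1$ is then strictly positive, and $\theta$ is not stationary.

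Near the minimum, the integrand of (1.3) is $8\lambda_0\rho_k^4\sigma^2+\frac13\kappa\,\mathrm{tr}H^2$, with $H=\ln A$. All ten components of the metric therefore have positive stiffness at every wavelength. Since this holds for every $k$, the flow of the minimum reduces exactly to the flow of the dilaton expectation value $\rho_k$.

Photons can be added. Let the Maxwell field be integrated, with Lebesgue measure, over the modes with $0<|q|\le\Lambda$ that are transverse with respect to $g$. Along $e^{sX}\theta$, its action is an integral of squares with weights $e^{s(\mathrm{tr}X-2x_a-2x_b)}$, so its free energy is convex by (2.5). At $\theta=\rho\mathbf 1$ this free energy does not depend on $\rho$. It is also stationary there, because the mean stress tensor is traceless and, by symmetry, proportional to $\delta_{\mu\nu}$. The photon thus adds a nonnegative term to the left of (1.3), and all the conclusions stand.

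We turn to the role of the hypotheses on $U$. If $\sigma=0$, only the quadratic form varies in (4.1), and (2.7) can replace (2.5). Hence

$$\Gamma_k(\theta)-\Gamma_k(\rho\mathbf 1)\ \ge\ \kappa\int d^4x\,\mathcal E\qquad\text{whenever }|\det\theta(x)|\equiv\rho^4 .\tag{4.10}$$

This holds for every even convex $U$ that tends to infinity and has polynomially bounded second derivatives, and it does not rely on (2.4).

It also controls nonconvex potentials. Suppose $U_0\le U\le U_0+\delta$, with $U_0$ as just described. At fixed determinant, the two effective actions differ by an amount between $0$ and $\delta\rho^4\mathcal V$. Any vierbein of that determinant with $\Gamma_k(\theta)\le\Gamma_k(\rho\mathbf 1)$ must then obey

$$\frac1{\mathcal V}\int d^4x\,\mathcal E\ \le\ \frac{\delta\rho^4}{\kappa},\tag{4.11}$$

with $\kappa$ computed from $U_0$. For the double well $U=\frac14\lambda(\phi^2-v^2)^2$ we take $U_0$ to be the convex envelope, so that $\delta=\frac14\lambda v^4$. In this case (2.9) bounds $\langle\phi^2\rangle$, and hence $M^2$, so (4.8) still applies. The mean anisotropy is at most of the order of the barrier height in cutoff units.

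Exact isotropy, however, can fail without convexity. The cause is the instability towards modulated fields known from the average action [20]. Take $N=1$, fix $L$, and choose a regulator with $R_k(0)>0$ that vanishes at some allowed momentum $q_0$ along the first axis. Fix $m^2=\lambda v^2$ with $0<\rho^4m^2\le\min_q(\rho^2q^2+R_k)$. For constant $A$ and $\phi=v\varphi$,

$$\frac{S_k}{v^2}=\frac12\sum_q\big(\rho^2q\cdot Aq+R_k-\rho^4m^2\big)|\varphi_q|^2+\frac{\rho^4m^2}{4}\int d^4x\,(\varphi^4+1).$$

For $A=\mathbf 1$ the minimum is at $\varphi=0$. If $A_{11}q_0^2<\rho^2m^2$, the mode $q_0$ is unstable and the minimum is strictly lower. By Laplace's method, $F_k/v^2$ tends to this minimum as $v\to\infty$. For large $v$ the anisotropic vierbein therefore has the lower action, and (4.10) fails.

Several questions remain open. Our nonperturbative statements hold at finite $\Lambda$, and we have not treated the subtracted potential of [2] beyond one loop. An interacting scalar tuned to be light by a negative bare mass term is covered only by (4.11). Yukawa and nonabelian gauge interactions, a bare Einstein term and graviton loops do not give actions of the form (2.5), and would require a different argument.

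## References

1. R. Floreanini and R. Percacci, Nucl. Phys. **B 436**, 141 (1995)
2. R. Floreanini and R. Percacci, Phys. Lett. **B 379**, 87 (1996), hep-th/9508157
3. R. Percacci, Nucl. Phys. **B 353**, 271 (1991)
4. E. Manrique, M. Reuter and F. Saueressig, Matter induced bimetric actions for gravity, arXiv:1003.5129
5. Y. Maitiniyazi, S. Matsuzaki, K. Oda and M. Yamada, Irreversible vierbein postulate, arXiv:2309.16230
6. I. Oda, Effective potential for conformal factor and GL(4) symmetry, arXiv:2401.04712
7. C. Wetterich, Universality of geometry, arXiv:1203.5214
8. K.J. Böröczky, E. Lutwak, D. Yang and G. Zhang, Adv. Math. **231**, 1974 (2012)
9. OpenAI, The logarithmic Brunn–Minkowski conjecture, preprint (September 23, 2026), github.com/openai/math
10. Y. Liu, Q. Sun and G. Xiong, The centered logarithmic Brunn–Minkowski inequality, arXiv:2610.10152
11. D. Cordero-Erausquin, M. Fradelizi and B. Maurey, J. Funct. Anal. **214**, 410 (2004)
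12. D. Cordero-Erausquin and L. Rotem, Ann. Probab. **51**, 987 (2023)
13. C. Wetterich, Phys. Lett. **B 301**, 90 (1993)
14. A. Eskenazis, P. Nayar and T. Tkocz, Ann. Probab. **46**, 2908 (2018)
15. A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973)
16. N.D. Mermin, J. Math. Phys. **8**, 1061 (1967)
17. H.J. Brascamp and E.H. Lieb, J. Funct. Anal. **22**, 366 (1976)
18. C. Davis, Proc. Amer. Math. Soc. **8**, 42 (1957); M.-D. Choi, Illinois J. Math. **18**, 565 (1974)
19. G.W. Milton, *The Theory of Composites* (Cambridge University Press, 2002)
20. A. Ringwald and C. Wetterich, Nucl. Phys. **B 334**, 506 (1990)
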